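\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\W}{\mathbf{W}^{1,1}}
\newcommand{\Ent}{\mathcal{H}_{\varepsilon}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Sharp compactness estimates for Hamilton-Jacobi equations\\ with an arbitrary convex Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the Kolmogorov $\varepsilon$-entropy in $\W_{loc}$ of the set of viscosity solutions of
$$u_t+H(\nabla_{\!x}u)=0,\qquad t\geq 0,\quad x\in\R^N,$$
at a positive time, for every convex Hamiltonian. No smoothness and no uniform, directional or strict convexity is assumed. The upper and lower estimates are given by one and the same function, which compares the volume of a convex set of slopes with the deviation of $H$ from an affine function on that set. For $H(p)=\sum_i|p_i|^{k_i}$, $k_i\geq2$, the entropy is of order $\varepsilon^{-\beta}$ with $\beta=\max_ik_i\cdot\sum_i(1-1/k_i)$. For smooth uniformly convex $H$ and short times we find the coefficient of $\varepsilon^{-N}$ up to a factor depending only on $N$. The lower estimate does not need convexity, while an example shows that the upper estimate does.
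\end{abstract}

\section{Introduction}

Let $H:\R^N\to\R$ be locally Lipschitz. The Cauchy problem
\begin{equation}\label{HJ}
u_t+H(\nabla_{\!x}u)=0,\qquad u(0,\cdot)=u_0\in\Lip(\R^N),
\end{equation}
has a unique Lipschitz viscosity solution $u(t,\cdot)=S_tu_0$ (see \cite{CL,DM}). The nonlinearity of $H$ makes $S_t$ erase small oscillations of the data. Lax \cite{Lax} proposed to measure effects of this kind, and with them the resolution that a numerical scheme must have, through the following notion \cite{KT}.

\begin{definition}
An $\varepsilon$-cover of a subset $\mathcal K$ of a metric space $X$ is a cover by sets of diameter at most $2\varepsilon$. The $\varepsilon$-entropy $\Ent(\mathcal K\,|\,X)\in[0,+\infty]$ is the base $2$ logarithm of the least cardinality of an $\varepsilon$-cover.
\end{definition}

Two classes of initial data have been studied:
\begin{align*}
\mathcal C_{[L,M]}&:=\big\{u_0\ \big|\ \mathrm{supp}(u_0)\subset[-L,L]^N,\ \Lip[u_0]\leq M\big\},\\
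\mathcal U_{[m,M]}&:=\big\{u_0\ \big|\ |u_0(0)|\leq m,\ \Lip[u_0]\leq M\big\}.
\end{align*}
For the second class, solutions are restricted to a cube $Q_R:=\,]-R,R[^N$.

Ancona, Cannarsa and Nguyen \cite{ACN} proved that, if $H\in C^2$ is uniformly convex, the entropy of $S_T(\mathcal C_{[L,M]})+T\,H(0)$ in $\W(\R^N)$ lies between $\Gamma^-\varepsilon^{-N}$ and $\Gamma^+\varepsilon^{-N}$. Their constants $\Gamma^\pm$ depend on $L,M,T,H$ in different ways. Hamiltonians depending on $x$ are treated in \cite{ACN2}. Bianchini, Dutta and Nguyen \cite{BDN} considered $\mathcal U_{[m,M]}$ for coercive, strictly convex $H\in C^2$ that are \emph{uniformly directionally convex}: for every $r>0$,
\begin{equation}\label{udc}
\inf_{p\neq q,\ |p|,|q|\leq r}\ \frac{\langle\nabla H(p)-\nabla H(q),p-q\rangle}{|\nabla H(p)-\nabla H(q)|\,|p-q|}>0 .
\end{equation}
They obtained an upper and a lower estimate in terms of two different moduli of $H$. The upper estimates in these papers come from a $BV$ bound on $\nabla u$ or on $\nabla H(\nabla u)$, and an example in \cite{BDN} shows that both bounds can fail without \eqref{udc}. Condition \eqref{udc} already excludes $H(p)=p_1^4+p_2^2$, as one sees by taking $q=0$ and $p=(t,t^2)$. For $N=1$ the problem corresponds to the one for scalar conservation laws, studied in \cite{DLG,AGN1} for uniformly convex fluxes and in \cite{AGN2} without uniform convexity.

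Here our only \textbf{Standing Assumption} is
\begin{itemize}
\item[\bf (H)] $H:\R^N\to\R$ is convex.
\end{itemize}
Let $P_M:=\{|p|\leq M\}$, and let $V_M$ be the Lipschitz constant of $H$ on $P_M$. For a convex body $K$ (a compact convex set with nonempty interior), and for $0<s\leq2M$, define
\begin{gather}
\fd(K):=\inf_{v\in\R^N}\ \mathop{\mathrm{osc}}_{p\in K}\big(H(p)-\langle v,p\rangle\big),\notag\\
\label{Lambda}
\Lambda_M(s):=\sup\bigg\{\frac{\Vol(K)}{\fd(K)^N}\ \bigg|\ K\subset P_M\ \text{convex body},\ \diam K\geq s\bigg\}\in\,]0,+\infty].
\end{gather}
Throughout the paper, $C$ and $c$ denote positive constants that \emph{depend only on $N$} and may change from line to line.

\begin{theorem}\label{main}
Let $m\geq0$ and $M,R,T>0$, and set $\kappa:=1+TV_M/R$. For all sufficiently small $\varepsilon>0$ the following hold.
\begin{itemize}
\item[(i)] If $H$ satisfies {\bf (H)}, then
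\begin{equation}\label{upper}
\Ent\big(S_T(\mathcal U_{[m,M]})\,\big|\,\W(Q_R)\big)\leq C\Big(\frac{\kappa R}{T}\Big)^{N}\Lambda_M\Big(\frac{c\,\varepsilon}{\kappa R^N}\Big).
\end{equation}
\item[(ii)] For every locally Lipschitz $H$, convex or not,
\begin{equation}\label{lower}
\Ent\big(S_T(\mathcal U_{[m,M]})\,\big|\,\W(Q_R)\big)\geq c\Big(\frac{R}{T}\Big)^{N}\Lambda_M\Big(\frac{C\varepsilon}{R^N}\Big).
\end{equation}
\end{itemize}
\end{theorem}

So, for every convex $H$ and every $T>0$, the entropy is given by $\Lambda_M$, up to constant factors outside and inside the argument. When $TV_M\leq R$ these factors are determined up to dimensional constants. For the class considered in \cite{ACN} we deduce the following.

\begin{theorem}\label{compact}
Assume {\bf (H)}. Let $L,M,T>0$ and $l:=L+TV_M$, and let $\mu\in\,]0,M]$ satisfy $TV_\mu\leq L/4$. Then, for all sufficiently small $\varepsilon>0$,
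\begin{equation}\label{both}
c\Big(\frac LT\Big)^N\Lambda_\mu\Big(\frac{C\varepsilon}{L^N}\Big)\leq
\Ent\big(S_T(\mathcal C_{[L,M]})+T\,H(0)\,\big|\,\W(\R^N)\big)\leq
C\Big(\frac lT\Big)^N\Lambda_M\Big(\frac{c\,\varepsilon}{l^N}\Big).
\end{equation}
The upper estimate holds whether or not such a $\mu$ exists.
\end{theorem}

Under the normalization $\nabla H(0)=0$ of \cite{ACN}, an admissible $\mu$ exists for every $T$. If $TV_M\leq L/4$ one can take $\mu=M$, and the two sides of \eqref{both} match up to dimensional constants. For larger $T$ they involve different balls of slopes, and we do not claim that they always match.

\begin{corollary}\label{cor}
Assume {\bf (H)}.
\begin{itemize}
\item[(a)] $S_T(\mathcal U_{[m,M]})$ is totally bounded in $\W(Q_R)$ if and only if $H$ is strictly convex on $P_M$.
\item[(b)] If $H(p)=\sum_i|p_i|^{k_i}$ with $k_i\geq2$, then for all $T>0$ the entropies in Theorems \ref{main} and \ref{compact} are of exact order $\varepsilon^{-\beta}$, where $\beta=\max_ik_i\cdot\sum_i(1-1/k_i)$.
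\item[(c)] Let $H\in C^2$ with $D^2H>0$. Let $\lambda(p)$ be the least eigenvalue of $D^2H(p)$, and set
$$\Theta_M:=\max_{|p|\leq M}\big(\lambda(p)^N\det D^2H(p)\big)^{-1/2}.$$
Then, for small $\varepsilon$, the entropy in \eqref{both} lies between
$$c\,\Theta_\mu\Big(\frac{L^{N+1}}{T\varepsilon}\Big)^N\qquad\text{and}\qquad C\,\Theta_M\Big(\frac{l^{N+1}}{T\varepsilon}\Big)^N.$$
\end{itemize}
\end{corollary}

For instance, $p_1^4+p_2^2$ gives $\varepsilon^{-5}$ in the plane. If $D^2H\geq\alpha\,\mathbb I_N$, then $\Theta_M\leq\alpha^{-N}$ and $\Theta_\mu\geq\|D^2H(0)\|^{-N}$. Hence (c) contains the estimates of \cite{ACN} up to dimensional constants, and it closes the gap between $\Gamma^-$ and $\Gamma^+$ when $TV_M\leq L/4$.

In view of Theorem \ref{main}-(ii), one may hope that \eqref{upper} also holds without convexity. This is false.

\begin{proposition}\label{counter}
There are a nonconvex $H\in C^\infty(\R)$, affine on no subinterval of $[-1,1]$, and a sequence $\varepsilon_j\to0$ such that
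$$\lim_{j\to\infty}\frac{\mathcal H_{\varepsilon_j}\big(S_1(\mathcal U_{[0,1]})\,|\,\W(Q_1)\big)}{\Lambda_1(a\,\varepsilon_j)}=+\infty\qquad\text{for every }a>0.$$
\end{proposition}

We leave open the order of the entropy for general nonconvex Hamiltonians.

The proof of the upper estimate uses no $BV$ bound. To each velocity $v$ we attach a tolerance $h_A(v)$, which decreases with a parameter $A$. We call a class of data \emph{coherent} if the Hopf-Lax inequality holds, within this tolerance, between the solution from any one datum and any other datum of the class. There are then two steps.
\begin{itemize}
\item[1.] A coherent class can be split into few classes that are coherent for the parameter $2A$, because the rays on which the inequality is almost sharp cannot cross.
\item[2.] The solutions in a coherent class have close gradients, because most optimal rays stay optimal for a short additional time.
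\end{itemize}
The lower estimate replaces the controllability results of \cite{ACN,BDN} by a comparison with a linear transport equation.

Several ideas are borrowed. The norms of Section \ref{sections} have unit balls modelled on Macbeath regions, and selecting disjoint regions at a fixed level of a volume functional is the method of the cap covering theorems \cite{ELR,BL}. The exchange of endpoints in Lemma \ref{cross} is the Monge-Mather shortening principle \cite[Chapter 8]{V}. Counting by successive refinements goes back to \cite{KT}. Lemma \ref{survive} is a volume estimate for characteristics of a known type (compare \cite{BDR}), proved with a discretization like the one in \cite{BDN}. Signed bumps and Hoeffding's inequality are used as in \cite{AGN1,ACN}. For $N=1$, a quantity like $\fd$ appears in \cite{Mar}.

Section \ref{prelim} contains the preliminaries. Parts (i) and (ii) of Theorem \ref{main} are proved in Sections \ref{up} and \ref{low}, and the remaining statements in Section \ref{cons}.

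\section{Notation and preliminaries}\label{prelim}

We write $B_r$ for the closed ball of radius $r$ centered at the origin. For a convex body $K$ and a unit vector $e$ we denote by
\begin{itemize}
\item $\ell_e(K)$ the length of the longest chord of $K$ parallel to $e$, which is the radial function of $K-K$;
\item $\pi_e(K)$ the $(N-1)$-dimensional volume of the projection of $K$ on $e^\perp$ (equal to $1$ if $N=1$).
\end{itemize}

\subsection{Convex bodies and the function $\Lambda_M$}

By John's theorem \cite{J}, every convex body $K$ contains an ellipsoid $p_0+\mathcal E$, with $\mathcal E=-\mathcal E$, such that $K\subset p_0+N\mathcal E$. If $e_1,\dots,e_N$ are the orthonormal axes of $\mathcal E$ and $a_1\geq\dots\geq a_N$ its semiaxes, then
\begin{equation}\label{john}
a_1\geq\frac{\diam K}{2N},\qquad a_1\cdots a_N\geq c\,\Vol(K).
\end{equation}
The length of the chords parallel to $e$ is a concave function on the projection of $K$. Therefore
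\begin{equation}\label{chord}
\tfrac1N\,\ell_e(K)\,\pi_e(K)\leq\Vol(K)\leq\ell_e(K)\,\pi_e(K).
\end{equation}
We shall use the functional
$$\Phi(K):=\Vol(K)\cdot\inf_{|e|=1}\pi_e(K).$$
It is monotone under inclusion, translation invariant, and homogeneous of degree $2N-1$.

\begin{lemma}\label{geom}
For convex bodies $K\subset K'$ one has
$$\frac{\Vol(K)^2}{\diam K}\leq\Phi(K)\leq N\,\frac{\Vol(K)^2}{\diam K},\qquad K'-K'\subset N\,\frac{\Phi(K')}{\Phi(K)}\,(K-K).$$
\end{lemma}

\begin{proof}
The bounds on $\Phi$ follow from \eqref{chord} and $\max_e\ell_e(K)=\diam K$. Since $\pi_e(K)\leq\pi_e(K')$, \eqref{chord} also gives $\ell_e(K')/\ell_e(K)\leq N\Vol(K')/\Vol(K)\leq N\Phi(K')/\Phi(K)$.
\end{proof}

The next lemma is the point where the example of Proposition \ref{counter} departs from the convex case.

\begin{lemma}\label{growth}
Assume {\bf (H)}. If $K\subset P_M$ is a convex body and $d:=\diam K\geq s$, then
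$$\frac{\Vol(K)}{\fd(K)^N}\leq C\Big(\frac sd\Big)^N\Lambda_M(s).$$
In particular, taking $K=P_M$,
\begin{equation}\label{Lmin}
\Lambda_M(s)\geq c\Big(\frac{M}{sV_M}\Big)^N.
\end{equation}
\end{lemma}

\begin{proof}
Let $r:=N^{3/2}s/d$. If $r>1/4$, the claim follows from \eqref{Lambda}. Otherwise fix $h>\fd(K)$ and put $q_i:=a_ie_i/\sqrt N$, with the notation of \eqref{john}. After subtracting an affine function, $\varphi(t):=H(p_0+\sum_it_iq_i)$ is a convex function from $[-1,1]^N$ to $[0,h]$. It is therefore $4h$-Lipschitz in each variable on $[-\frac34,\frac34]^N$.

Let $\Delta_i\varphi(t)\geq0$ be the second difference of $\varphi$ with step $r$ in the $i$-th variable. For a function $g$ of one variable,
$$\int_{-1/2}^{1/2}\big[g(t+r)+g(t-r)-2g(t)\big]dt=\Big(\int_{1/2-r}^{1/2}-\int_{-1/2-r}^{-1/2}\Big)\big[g(t+r)-g(t)\big]dt .$$
Hence the mean of $\Delta_i\varphi$ on $[-\frac12,\frac12]^N$ is at most $8r^2h$, and $\sum_i\Delta_i\varphi(t)\leq8Nr^2h$ at some point $t$ of this cube.

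Let $p:=p_0+\sum_it_iq_i$, and let $K'\subset K$ be the convex hull of the points $p\pm rq_i$. Subtract from $H$ a supporting affine function at $p$. The result is convex, nonnegative, and at most $8Nr^2h$ at the vertices of $K'$. So $\fd(K')\leq8Nr^2h$. By \eqref{john}, $\diam K'\geq s$ and $\Vol(K')\geq c\,r^N\Vol(K)$. Thus $\Lambda_M(s)\geq c\,r^{-N}\Vol(K)/h^N$, and we let $h\downarrow\fd(K)$. For \eqref{Lmin}, note that $\fd(P_M)\leq2MV_M$.
\end{proof}

\subsection{Hamilton-Jacobi equation}

We use the standard properties of \eqref{HJ}: the comparison principle, the semigroup law, the contractivity of $S_t$ in the sup norm, and $\Lip[S_tu_0]\leq\Lip[u_0]$. For convex $H$ and Lipschitz $u_0$, the Hopf-Lax formula states that $S_tu_0(x)=\inf_v\{u_0(x-tv)+tH^*(v)\}$, where $H^*$ is the Legendre transform (\cite{BE}, \cite[Theorem 3.8]{DM}).

Assume {\bf (H)} and $\Lip[u_0]\leq M$, and set
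$$G(v):=\max_{p\in P_M}\{\langle p,v\rangle-H(p)\},\qquad E(p,v):=H(p)+G(v)-\langle p,v\rangle\geq0\quad(p\in P_M).$$
The solution depends only on the restriction of $H$ to $P_M$. For every $W\geq V_M$, the convex function $p\mapsto\min_{q\in P_M}\{H(q)+W|p-q|\}$ agrees with $H$ on $P_M$. Its Legendre transform is $G$ on $B_W$ and $+\infty$ elsewhere. Consequently
\begin{equation}\label{HL}
S_tu_0(x)=\min_{|v|\leq V_M}\{u_0(x-tv)+tG(v)\}=\min_{v\in\R^N}\{u_0(x-tv)+tG(v)\}.
\end{equation}
If $v$ is a minimizer for $u=S_1u_0$ at $x$, then $u(x+w)-u(x)\leq G(v+w)-G(v)$ for all $w$. If moreover $u$ is differentiable at $x$, then $\nabla u(x)$ is a subgradient of $G$ at $v$, that is,
\begin{equation}\label{grad}
E(\nabla u(x),v)=0 .
\end{equation}

Replacing $H$ by $TH$ changes $S_T$, $V_M$, $\Lambda_M$ into $S_1$, $TV_M$, $T^{-N}\Lambda_M$. So it suffices to prove Theorem \ref{main} for $T=1$.

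\section{Upper estimates}\label{up}

In this section {\bf (H)} holds and $T=1$. We write $P=P_M$ and $V=V_M$. We fix $s\in\,]0,2M]$ with $\Lambda:=\Lambda_M(s)<\infty$, and we set
$$A_*:=\Lambda^2/s,\qquad\rho:=\sqrt N\,R+2V,\qquad\nu:=2^{2N-1}.$$

\subsection{Sections of the Hamiltonian}\label{sections}

For $v\in\R^N$ and $h\geq0$ let
$$K(v,h):=\{p\in P\ |\ E(p,v)\leq h\}.$$
The set $K(v,0)$ is nonempty. For $h>0$, $K(v,h)$ is a convex body with $\fd(K(v,h))\leq h$. By convexity of $E(\cdot,v)$,
\begin{equation}\label{dil}
K(v,\lambda h)\subset p+\lambda\big(K(v,h)-p\big)\qquad\forall\,\lambda\geq1,\ p\in K(v,0).
\end{equation}
For $h>0$ we introduce a norm on $\R^N$ and a number:
$$\|w\|_{v,h}:=\frac1h\max_{p,q\in K(v,h)}\langle p-q,w\rangle,\qquad F(v,h):=\frac{\Phi(K(v,h))}{h^{2N}} .$$
By \eqref{dil}, the norm is nonincreasing in $h$. Its unit ball $D(v,h)$ contains $\frac h{2N}$ times the polar of the centered John ellipsoid of $K(v,h)$. Hence
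\begin{equation}\label{volD}
\Vol(D(v,h))\geq\frac{c\,h^N}{\Vol(K(v,h))}.
\end{equation}
Again by \eqref{dil},
\begin{equation}\label{Fh}
\lambda^{-2N}F(v,h)\leq F(v,\lambda h)\leq\lambda^{-1}F(v,h)\qquad\forall\,\lambda\geq1.
\end{equation}
So $F(v,\cdot)$ is continuous and decreases strictly from $+\infty$ to $0$. For $A>0$ we define the tolerance $h_A(v)$ by
$$F(v,h_A(v))=A .$$
It decreases with $A$, and \eqref{Fh} gives $h_{2A}\geq h_A/2$.

\begin{lemma}\label{pert}
Let $\|w\|_{v,h}\leq\theta\leq1/4$ and $p\in K(v,0)$. Then:
\begin{itemize}
\item[(i)] $0\leq G(v+w)-G(v)-\langle p,w\rangle\leq\theta h$;
\item[(ii)] $\nu^{-1}F(v,h)\leq F(v+w,h)\leq\nu F(v,h)$;
\item[(iii)] if $h=h_A(v)$, then $\nu^{-1}h\leq h_A(v+w)\leq\nu h$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{dil}, $|\langle q-p,w\rangle|\leq\theta\max\{h,E(q,v)\}$ for all $q\in P$. The quantity $\delta$ to be estimated in (i) equals $\max_{q\in P}\{\langle q-p,w\rangle-E(q,v)\}$, which gives (i).

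Next, $E(q,v+w)=E(q,v)+\delta-\langle q-p,w\rangle$. It follows that
$$K(v,h/2)\subset K(v+w,h)\subset K(v,2h).$$
Together with \eqref{dil} and the homogeneity of $\Phi$, this yields (ii). Finally, (iii) follows from (ii) and \eqref{Fh}.
\end{proof}

\begin{lemma}\label{size}
Let $t\geq1$ and $K=K(v,h)$.
\begin{itemize}
\item[(i)] If $F(v,h)\geq A_*/t$, then $\diam K\leq Cs\,t^{\frac1{2N+1}}$.
\item[(ii)] If $F(v,h)=A_*/t$, then $\Vol(K)/h^N\leq C\Lambda\,t^{-\frac N{2N+1}}$.
\item[(iii)] $h_{A_*}(v)\leq Cs^2V/M$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d=\diam K$. For (i) we may assume $d\geq s$. Lemmas \ref{geom} and \ref{growth} then give
$$\frac{A_*}t\leq\frac Nd\Big(\frac{\Vol(K)}{h^N}\Big)^2\leq C\Big(\frac sd\Big)^{2N+1}A_* .$$
Part (ii) follows from (i), since $(\Vol(K)/h^N)^2\leq d\,F(v,h)$. For $h=h_{A_*}(v)$, part (i) gives $A_*h^{2N}=\Phi(K)\leq Cs^{2N-1}$. Thus $h\leq Cs\Lambda^{-1/N}$, and (iii) follows from \eqref{Lmin}.
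\end{proof}

\subsection{A partition of the initial data}

\begin{definition}
A set $\mathcal F$ of $M$-Lipschitz functions is \emph{$A$-coherent} if
\begin{equation}\label{coh}
S_1u_0(x)-u_0'(y)\leq G(x-y)+h_A(x-y)\qquad\forall\,u_0,u_0'\in\mathcal F,\quad\forall\,x,y\in B_\rho .
\end{equation}
\end{definition}

Here and below, primes label a second object and do not denote derivatives. An $A$-coherent set is $A'$-coherent for every $A'\leq A$.

Put $h_0:=6M\rho$ and $A_0:=\Phi(P)/h_0^{2N}$. If $|v|\leq2\rho$, then $E(\cdot,v)$ is $3\rho$-Lipschitz on $P$ and vanishes somewhere. So $K(v,h_0)=P$ and $h_{A_0}(v)=h_0$. This has two consequences. First, since $\|w\|_{v,h_0}=|w|/(3\rho)$,
\begin{equation}\label{Dbound}
D(v,h_A(v))\subset B_{3\rho}\qquad\text{for }|v|\leq2\rho,\ A\geq A_0 .
\end{equation}
Second, by \eqref{HL}, $\mathcal F$ is $A_0$-coherent whenever the values $u_0(0)$, $u_0\in\mathcal F$, lie in an interval of length $4M\rho$.

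Let now $\mathcal F\neq\emptyset$ be $A$-coherent. Set $f:=\sup_{\mathcal F}S_1u_0$ and $g:=\inf_{\mathcal F}u_0$, so that
\begin{equation}\label{fg}
f(x)-g(y)\leq G(x-y)+h_A(x-y)\qquad\text{on }B_\rho\times B_\rho .
\end{equation}
Since $h_{2A}\geq h_A/2$, the inequality for $2A$-coherence can fail only on
$$\Gamma:=\big\{(x,y)\in B_\rho\times B_\rho\ \big|\ f(x)-g(y)>G(x-y)+\tfrac12h_A(x-y)\big\}.$$
With $(x,y)\in\Gamma$ we associate
$$v:=x-y,\qquad z:=\tfrac12(x+y),\qquad h:=h_A(v),\qquad Z(x,y):=z+\tfrac1{64}D(v,h).$$

\begin{lemma}\label{cross}
Let $(x,y),(x',y')\in\Gamma$ satisfy $Z(x,y)\cap Z(x',y')\neq\emptyset$. Then
$$c\,\|\cdot\|_{v,h}\leq\|\cdot\|_{v',h'}\leq C\|\cdot\|_{v,h},\qquad\|x-x'\|_{v,h}+\|y-y'\|_{v,h}\leq C .$$
\end{lemma}

\begin{proof}
{\bf 1.} Set
$$\bar v:=\frac{v+v'}2,\qquad J:=\frac{G(v)+G(v')}2-G(\bar v)\geq0,\qquad\bar h:=J+h+h',\qquad\bar K:=K(\bar v,\bar h).$$
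Since $E(p,v)+E(p,v')=2E(p,\bar v)+2J$, we have $\bar K\subset K(v,4\bar h)\cap K(v',4\bar h)$. On $\bar K$ the function
$$E(p,v)-E(p,v')=G(v)-G(v')-\langle p,v-v'\rangle$$
therefore takes values in $[-4\bar h,4\bar h]$. Hence
\begin{equation}\label{vv}
\|v-v'\|_{\bar v,\bar h}\leq8 .
\end{equation}
By \eqref{dil}, $\bar K$ is also contained in a homothetic copy $K^*$ of $K(v,h)$ with ratio $4\bar h/h$. This, and the same argument for $v'$, give
\begin{equation}\label{n1}
\|\cdot\|_{\bar v,\bar h}\leq4\|\cdot\|_{v,h},\qquad\|\cdot\|_{\bar v,\bar h}\leq4\|\cdot\|_{v',h'} .
\end{equation}
So, by hypothesis, $w:=z-z'$ satisfies $\|w\|_{\bar v,\bar h}\leq1/8$.

{\bf 2.} We have $x-y'=\bar v+w$ and $x'-y=\bar v-w$. Add the inequalities defining $\Gamma$ at $(x,y)$ and $(x',y')$, and compare with \eqref{fg} at $(x,y')$ and $(x',y)$. We obtain
$$\frac{\bar h}2\leq2J+\frac{h+h'}2\leq G(\bar v+w)+G(\bar v-w)-2G(\bar v)+h_A(\bar v+w)+h_A(\bar v-w).$$
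By Lemma \ref{pert}-(i), the second difference of $G$ is at most $\bar h/4$. Hence, for one choice of sign, $h_A(\bar v\pm w)\geq\bar h/8$, that is, $F(\bar v\pm w,\bar h/8)\geq A$. By \eqref{Fh} and Lemma \ref{pert}-(ii), $F(\bar v,\bar h)\geq cA$.

{\bf 3.} Thus $\Phi(\bar K)\geq cA\bar h^{2N}$. On the other hand, as $h\leq\bar h$,
$$\Phi(K^*)=(4\bar h/h)^{2N-1}Ah^{2N}\leq CA\bar h^{2N}.$$
Lemma \ref{geom} gives $K^*-K^*\subset C(\bar K-\bar K)$, and so $\|\cdot\|_{v,h}\leq C\|\cdot\|_{\bar v,\bar h}$. The same holds for $(v',h')$. In view of \eqref{n1}, the three norms are equivalent with dimensional constants. The last assertion follows from \eqref{vv}, because $x-x'=w+\frac12(v-v')$ and $y-y'=w-\frac12(v-v')$.
\end{proof}

\begin{proposition}\label{refine}
Let $A_0\leq A\leq A_*$ and $n_A:=\rho^N\Lambda\,(A/A_*)^{\frac N{2N+1}}$. Every $A$-coherent set is a union of at most $2^{Cn_A}$ sets that are $2A$-coherent.
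\end{proposition}

\begin{proof}
{\bf 1.} By \eqref{Dbound}, the sets $Z(x,y)$, $(x,y)\in\Gamma$, are contained in $B_{2\rho}$. By \eqref{volD} and Lemma \ref{size}-(ii), each has volume at least $c\rho^N/n_A$. So a maximal family of pairwise disjoint such sets has at most $Cn_A$ members. Every $Z(x,y)$ meets a member of this family.

Fix a member, and consider all $(x,y)\in\Gamma$ for which $Z(x,y)$ meets it. By Lemma \ref{cross}, these pairs lie in a product of two balls of radius $C$ for the norm of that member, and their own norms are equivalent to this one. In an $N$-dimensional normed space, a ball of radius $C$ is covered by $(1+C'/\eta)^N$ sets of diameter at most $\eta$, with $C'=4C$. We conclude that $\Gamma$ is covered by at most $Cn_A$ products $X_j\times Y_j\subset B_\rho\times B_\rho$ with the following property: there is $(x_j,y_j)\in X_j\times Y_j$ such that, setting $v_j:=x_j-y_j$ and $h_j:=h_A(v_j)$, both $X_j$ and $Y_j$ have diameter at most $1/(8\nu)$ for $\|\cdot\|_{v_j,h_j}$.

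Fix $p_j\in K(v_j,0)$. By Lemma \ref{pert}, on $X_j\times Y_j$ we have
\begin{equation}\label{cell}
0\leq G(x-y)-G(v_j)-\langle p_j,x-y-v_j\rangle\leq\frac{h_j}{4\nu},\qquad\frac{h_j}\nu\leq h_A(x-y)\leq\nu h_j .
\end{equation}

{\bf 2.} For $u_0\in\mathcal F$ define
$$a_j(u_0):=\sup_{x\in X_j}\{S_1u_0(x)-\langle p_j,x\rangle\},\qquad b_j(u_0):=\inf_{y\in Y_j}\{u_0(y)-\langle p_j,y\rangle\}+G(v_j)-\langle p_j,v_j\rangle .$$
By \eqref{cell}, for all $u_0,u_0'\in\mathcal F$,
\begin{equation}\label{ab}
0\leq a_j(u_0)-b_j(u_0')-\sup_{X_j\times Y_j}\{S_1u_0(x)-u_0'(y)-G(x-y)\}\leq\frac{h_j}{4\nu}.
\end{equation}
Let $a_j^*:=\sup_{\mathcal F}a_j$. From \eqref{HL} and from \eqref{coh}, respectively, we get for every $u_0'\in\mathcal F$
$$a_j(u_0')-b_j(u_0')\leq\frac{h_j}{4\nu},\qquad a_j^*-b_j(u_0')\leq(\nu+1)h_j .$$

Divide $]-\infty,a_j^*]$ into the half-line $]-\infty,a_j^*-(\nu+1)h_j]$ and $4\nu(\nu+1)$ intervals of length $h_j/(4\nu)$. Suppose that $a_j(u_0)$ and $a_j(u_0')$ lie in the same piece. If the piece is the half-line, then $a_j(u_0)-b_j(u_0')\leq0$. Otherwise $a_j(u_0)-b_j(u_0')\leq h_j/(2\nu)$. In both cases \eqref{ab} and \eqref{cell} yield
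$$S_1u_0(x)-u_0'(y)-G(x-y)\leq\tfrac12h_A(x-y)\leq h_{2A}(x-y)\qquad\text{on }X_j\times Y_j .$$
Outside $\Gamma$ this holds for all $u_0,u_0'\in\mathcal F$. Sorting the elements of $\mathcal F$ by the pieces containing their values $a_j$, for all $j$, gives the required sets.
\end{proof}

\subsection{The diameter of a coherent set}

Let $\Lip[u_0]\leq M$ and $0<\tau\leq1$. We denote by $\Sigma_\tau(u_0)$ the closed set of points $x$ for which there is $v\in B_V$ with
\begin{equation}\label{surv}
S_{1+\tau}u_0(x+\tau v)=u_0(x-v)+(1+\tau)G(v).
\end{equation}
These are the points crossed at time $1$ by a ray that is optimal up to time $1+\tau$.

\begin{lemma}\label{survive}
$\Vol(Q_R\setminus\Sigma_\tau(u_0))\leq N\kappa\,\tau\,\Vol(Q_R)$.
\end{lemma}

\begin{proof}
We may assume $\tau V<R$. Let $Q':=[-R+\tau V,R-\tau V]^N$, and set
$$\widetilde G:=G+\mathrm{dist}(\cdot,B_V),\qquad\phi_y(t,\xi):=u_0(y)+t\,\widetilde G\Big(\frac{\xi-y}t\Big).$$
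By \eqref{HL}, $\min_y\phi_y(t,\xi)=S_tu_0(\xi)$, and every minimizer satisfies $|\xi-y|\leq tV$.

Choose a dense sequence $(y_i)$ in $Q'+B_{2V}$ and fix $n$. For $i\leq n$, let $Q'_i$ be the set of $\xi\in Q'$ for which $i$ is the least index minimizing $\phi_{y_j}(1+\tau,\xi)$ over $j\leq n$. Let $T_i(\xi):=(\xi+\tau y_i)/(1+\tau)$.

If $\xi\in Q_i'$ and $x=T_i(\xi)$, then $\xi=x+\tau(x-y_i)$. By convexity of $\widetilde G$,
$$\phi_{y_j}(1+\tau,\xi)\leq\phi_{y_j}(1,x)+\tau\,\widetilde G(x-y_i),$$
with equality for $j=i$. Hence $i$ is also the least index minimizing $\phi_{y_j}(1,x)$. The sets $T_i(Q'_i)$ are therefore disjoint, and their union $\Sigma^n$ has volume $(1+\tau)^{-N}\Vol(Q')$.

The sets $\Sigma^n$ are uniformly bounded. So the points belonging to infinitely many of them form a set of at least that volume. Let $x$ be such a point. By compactness and density, $x=(\xi+\tau y)/(1+\tau)$, where $\xi\in Q'$ and $y$ minimizes $\phi_y(1+\tau,\xi)$ over $Q'+B_{2V}$, hence over $\R^N$. Thus $v:=x-y\in B_V$ satisfies \eqref{surv}, and $x=\xi-\tau v\in\overline{Q_R}$. We conclude that
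$$\frac{\Vol(Q_R\cap\Sigma_\tau(u_0))}{\Vol(Q_R)}\geq\Big(\frac{1-\tau V/R}{1+\tau}\Big)^N\geq1-N\kappa\,\tau .\qedhere$$
\end{proof}

\begin{proposition}\label{stab}
Let $u_0,u_0'$ belong to an $A_*$-coherent set, and let $u:=S_1u_0$, $u':=S_1u_0'$. Then
$$\|u-u'\|_{\mathbf L^\infty(Q_R)}\leq Cs^2V/M,\qquad\|\nabla u-\nabla u'\|_{\mathbf L^1(Q_R)}\leq C\kappa R^Ns .$$
\end{proposition}

\begin{proof}
{\bf 1.} Let $x\in Q_R$. Let $v'\in B_V$ be a minimizer in \eqref{HL} for $u'(x)$, and put $y':=x-v'$. By \eqref{coh}, $u(x)-u'(x)\leq h_{A_*}(v')$. The first estimate follows from Lemma \ref{size}-(iii) and symmetry.

{\bf 2.} Suppose in addition that $u,u'$ are differentiable at $x$, that $u(x)\geq u'(x)$, and that $x\in\Sigma_\tau(u_0)$, with $v$ as in \eqref{surv}. By \eqref{HL} and the semigroup law,
$$S_{1+\tau}u_0(x+\tau v)\leq u(x)+\tau G(v)\leq u_0(x-v)+(1+\tau)G(v).$$
By \eqref{surv} both inequalities are equalities. In particular $v$ is a minimizer for $u(x)$.

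Set $\bar v:=(v'+\tau v)/(1+\tau)$ and $\bar h:=h_{A_*}(\bar v)$. Then $x+\tau v=(y'+\bar v)+\tau\bar v$, and both $y'$ and $y'+\bar v$ belong to $B_\rho$. Using \eqref{HL} and then \eqref{coh}, we find
$$u(x)+\tau G(v)=S_\tau u(x+\tau v)\leq u(y'+\bar v)+\tau G(\bar v)\leq u_0'(y')+(1+\tau)G(\bar v)+\bar h .$$
Since $u_0'(y')=u'(x)-G(v')\leq u(x)-G(v')$, this gives $G(v')+\tau G(v)\leq(1+\tau)G(\bar v)+\bar h$. Equivalently,
$$E(p,v')+\tau E(p,v)\leq(1+\tau)E(p,\bar v)+\bar h\qquad\forall\,p\in P .$$
Therefore
$$K(\bar v,\bar h)\subset K(v,3\bar h/\tau)\cap K(v',3\bar h/\tau).$$
As $\Phi$ is monotone, $F(v,3\bar h/\tau)$ and $F(v',3\bar h/\tau)$ are at least $(\tau/3)^{2N}A_*$. By Lemma \ref{size}-(i), the two sections on the right have diameter at most $Cs\,\tau^{-\gamma}$, where $\gamma:=2N/(2N+1)$. They intersect, and by \eqref{grad} they contain $\nabla u(x)$ and $\nabla u'(x)$, respectively. Hence
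\begin{equation}\label{point}
|\nabla u(x)-\nabla u'(x)|\leq Cs\,\tau^{-\gamma}.
\end{equation}

{\bf 3.} By symmetry, \eqref{point} holds almost everywhere on $Q_R\cap\Sigma_\tau(u_0)\cap\Sigma_\tau(u_0')$. Lemma \ref{survive} then gives
$$\Vol\big(\{x\in Q_R\ |\ |\nabla u-\nabla u'|>Cs\,t\}\big)\leq2N\kappa\,t^{-1/\gamma}\,\Vol(Q_R)\qquad\forall\,t\geq1 .$$
Since $1/\gamma>1$, integration in $t$ yields the second estimate.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}-(i)}

The class $\mathcal U_{[m,M]}$ is a union of at most $1+m/(2M\rho)$ sets that are $A_0$-coherent. Apply Proposition \ref{refine} successively with $A=2^jA_0$, for all $j\geq0$ such that $2^jA_0<A_*$. The corresponding numbers $n_A$ form a geometric progression with sum at most $C\rho^N\Lambda$. We obtain a cover of $\mathcal U_{[m,M]}$ by $A_*$-coherent sets, whose cardinality has logarithm at most
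$$\log_2\Big(1+\frac m{2M\rho}\Big)+C\rho^N\Lambda_M(s).$$
For small $s$, the first term is absorbed by the second, thanks to \eqref{Lmin}. If also $sV\leq M$, Proposition \ref{stab} shows that the image of each set under $S_1$ has diameter at most $C\kappa R^Ns$ in $\W(Q_R)$. Choose $s=c\,\varepsilon/(\kappa R^N)$. Since $\rho\leq C\kappa R$, we get \eqref{upper}. If $\Lambda_M(s)=+\infty$ for this $s$, there is nothing to prove. \qed

\section{Lower estimates}\label{low}

In this section $H$ is only locally Lipschitz, and $T=1$.

\subsection{Part 1: Comparison with linear transport}

\begin{lemma}\label{transport}
Let $K$ be a convex body on which $0\leq H(p)-\langle v,p\rangle-\zeta\leq h$, for some $v\in\R^N$ and $\zeta\in\R$. If $u_0$ is Lipschitz and $\nabla u_0\in K$ almost everywhere, then
$$-th\leq S_tu_0(x)-\big[u_0(x-tv)-t\zeta\big]\leq0 .$$
\end{lemma}

\begin{proof}
Mollification keeps the gradient in $K$, and $S_t$ is a contraction. So we may assume that $u_0$ is smooth. Then $w(t,x):=u_0(x-tv)-t\zeta$ satisfies $0\leq w_t+H(\nabla_{\!x}w)\leq h$. Thus $w$ is a supersolution and $w-th$ is a subsolution, and the comparison principle applies.
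\end{proof}

\subsection{Part 2: A class of anisotropic bump functions}

\begin{lemma}\label{hamming}
Let $(u_\delta)$, $\delta\in\{-1,1\}^n$, be points of a metric space. Assume that $u_\delta$ and $u_{\delta'}$ are at distance greater than $2\varepsilon$ whenever $\delta$ and $\delta'$ differ in more than $n/4$ entries. Then the $\varepsilon$-entropy of the family is at least $n/8$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality \cite{Ho}, at most $2^ne^{-n/8}$ vectors differ from a given one in at most $n/4$ entries. So an $\varepsilon$-cover has at least $e^{n/8}$ elements.
\end{proof}

\begin{proposition}\label{bumps}
Let $K\subset P_M$ be a convex body with $\diam K\geq s$, and let $h>\fd(K)$. If $0<\varepsilon\leq c\,sR^N$, then
$$\Ent\big(S_1(\mathcal U_{[0,M]})\,\big|\,\W(Q_R)\big)\geq c\,R^N\,\frac{\Vol(K)}{h^N}.$$
\end{proposition}

\begin{proof}
\emph{Step 1: the cells.} Take $p_0,e_i,a_i$ as in \eqref{john}, and use the coordinates $x_i=\langle x,e_i\rangle$. With $r:=R/\sqrt N$, the cube $Q^*:=\{|x_i|<r\ \forall i\}$ lies in $Q_R$. Let $\sigma_i:=8h/a_i$, so that $\sigma_1\leq\dots\leq\sigma_N$ and
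\begin{equation}\label{count}
\prod_{i=1}^N\frac r{\sigma_i}\geq c\,R^N\,\frac{\Vol(K)}{h^N}.
\end{equation}
Let $k$ be the number of indices with $\sigma_i\leq2r$.

If $k=0$, the left side of \eqref{count} is less than $1$. The solutions with data $\pm Mx_1$ are at distance at least $2M(2R)^N>2\varepsilon$, so the entropy is at least $1$ and we are done.

Let $k\geq1$. For each $i\leq k$ choose $\lfloor2r/\sigma_i\rfloor$ disjoint open intervals of length $\sigma_i$ in $]-r,r[$. A \emph{cell} is a product $I_1\times\dots\times I_k\times\R^{N-k}$ of such intervals. Let $n$ be the number of cells, and $w$ the volume of the intersection of a cell with $Q^*$. Then
\begin{equation}\label{nw}
n\geq\prod_{i=1}^k\frac r{\sigma_i}\geq\prod_{i=1}^N\frac r{\sigma_i},\qquad nw\geq r^N .
\end{equation}

\emph{Step 2: the data.} On the $j$-th cell let $b_j(x):=\min_{i\leq k}a_i\,\mathrm{dist}(x_i,\partial I_i)$, and let $b_j:=0$ elsewhere. Choose $v,\zeta$ as in Lemma \ref{transport}. For $\delta\in\{-1,1\}^n$ set
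$$f_\delta:=\sum_j\delta_jb_j,\qquad u_0^\delta(x):=\langle p_0,x\rangle+f_\delta(x+v).$$
Almost everywhere, $\nabla u_0^\delta\in\{p_0,\ p_0\pm a_ie_i\}\subset K$. Hence $u_0^\delta-u_0^\delta(0)\in\mathcal U_{[0,M]}$. The additive constant plays no role, because we only estimate gradients.

\emph{Step 3: separation.} By Lemma \ref{transport}, the function $g:=S_1u_0^\delta-S_1u_0^{\delta'}$ satisfies $|g-(f_\delta-f_{\delta'})|\leq h$. Suppose $\delta_j\neq\delta_j'$. Consider a segment that crosses the $j$-th cell in the direction $e_1$, lies in $Q^*$, and has $x_i$ in the middle half of $I_i$ for $2\leq i\leq k$. The function $b_j$ vanishes at its endpoints and is at least $2h$ at its midpoint. So $|g|\leq h$ at the endpoints and $|g|\geq3h$ at the midpoint, and the variation of $g$ along the segment is at least $4h$.

By Fubini's theorem, the integral of $|\nabla g|$ over the part of the cell in $Q^*$ is at least $4h\cdot2^{1-k}w/\sigma_1=2^{-k}a_1w$. If $\delta$ and $\delta'$ differ in more than $n/4$ entries, \eqref{nw} and \eqref{john} give
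$$\|\nabla g\|_{\mathbf L^1(Q_R)}>2^{-N-2}a_1r^N\geq c\,sR^N .$$
The claim follows from Lemma \ref{hamming}, \eqref{count} and \eqref{nw}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}-(ii)}

Apply Proposition \ref{bumps} with $s=C\varepsilon/R^N$. Let $h\downarrow\fd(K)$ and take the supremum over $K$. Since $\mathcal U_{[0,M]}\subset\mathcal U_{[m,M]}$, this proves \eqref{lower}. \qed

\section{Consequences and a counterexample}\label{cons}

\subsection{Proof of Theorem \ref{compact}}

Let $u_0\in\mathcal C_{[L,M]}$. Then $u_0\in\mathcal U_{[ML,M]}$, and by \eqref{HL} we have $S_Tu_0=S_T0=-T\,H(0)$ outside $Q_l$. The upper estimate is thus Theorem \ref{main}-(i) with $R=l$, for which $\kappa\leq2$.

For the lower estimate let $\psi(x):=\mu\max\{L-|x|,0\}$. Given $u_0\in\mathcal U_{[0,\mu]}$, put $\widetilde u_0:=\max\{-\psi,\min\{u_0,\psi\}\}$. Then $\widetilde u_0\in\mathcal C_{[L,\mu]}\subset\mathcal C_{[L,M]}$, and $\widetilde u_0=u_0$ on $B_{L/2}$. Since $TV_\mu\leq L/4$, formula \eqref{HL} with $\mu$ in place of $M$ gives $S_T\widetilde u_0=S_Tu_0$ on $B_{L/4}$. This ball contains $Q_R$ for $R=L/(4\sqrt N)$. Restriction to $Q_R$ does not increase distances, so Theorem \ref{main}-(ii) applies. \qed

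\subsection{Proof of Corollary \ref{cor}}

We only have to estimate $\Lambda_M$. For every convex body $K$,
\begin{equation}\label{mid}
\frac{H(q)+H(q')}2-H\Big(\frac{q+q'}2\Big)\leq\fd(K)\qquad\forall\,q,q'\in K .
\end{equation}

(a) If $H$ is strictly convex on $P_M$, then \eqref{mid} and compactness bound $\fd(K)$ from below when $\diam K\geq s$. So $\Lambda_M(s)<\infty$ for all $s$. If instead $H$ is affine on a segment $I\subset P_M$ of positive length, consider $K_t:=(1-t)I+tP_M$. As $t\to0$, its volume is bounded below by a multiple of $t^{N-1}$, and $\fd(K_t)=O(t)$. So $\Lambda_M(s)=+\infty$ for small $s$.

(b) Let $k:=\max_ik_i$. For small $s$, the box $\{|p_i|\leq s^{k/k_i}\ \forall i\}$ lies in $P_M$, has diameter at least $s$, and has $\fd\leq Ns^k$. This gives $\Lambda_M(s)\geq c\,s^{-\beta}$.

Conversely, let $\diam K\geq s$ and $h:=\fd(K)$. By Clarkson's inequality, the left side of \eqref{mid} is at least $\sum_i|(q_i-q_i')/2|^{k_i}$. Hence $K$ lies in a box with sides $2h^{1/k_i}$. For small $s$ this forces $h\geq(s/(2\sqrt N))^k$. Therefore
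$$\frac{\Vol(K)}{h^N}\leq2^Nh^{-\sum_i(1-1/k_i)}\leq2^N(2\sqrt N)^\beta s^{-\beta}.$$
Both bounds hold for every $M>0$, and $V_\mu\to0$ as $\mu\to0$. The claim follows.

(c) We show that $c\,\Theta_M\leq s^N\Lambda_M(s)\leq C\,\Theta_M$ for small $s$. Let $p$ be an interior point of $P_M$ with $(\lambda(p)^N\det D^2H(p))^{-1/2}\geq\Theta_M/2$, and let $t:=\lambda(p)s^2/4$. The ellipsoid
$$\{q\ |\ \langle D^2H(p)(q-p),q-p\rangle\leq t\}$$
has diameter $s$. For small $s$ it lies in $P_M$ and has $\fd\leq t$. This gives the lower bound.

For the upper bound, choose $d_0\in\,]0,2M]$ such that $D^2H(q)\geq\frac12D^2H(p)$ whenever $p,q\in P_M$ and $|p-q|\leq d_0$. Bodies of diameter at least $d_0$ contribute at most $\Lambda_M(d_0)<\infty$ to \eqref{Lambda}. If $s\leq\diam K<d_0$, fix $p\in K$ and let $h:=\fd(K)$. By \eqref{mid},
$$K-K\subset\{w\ |\ \langle D^2H(p)w,w\rangle\leq16h\}.$$
Hence $\lambda(p)s^2\leq16h$ and $\Vol(K)\leq Ch^{N/2}(\det D^2H(p))^{-1/2}$. It follows that $\Vol(K)/h^N\leq C\,\Theta_Ms^{-N}$. \qed

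\subsection{Proof of Proposition \ref{counter}}

{\bf 1.} Let $\phi(t):=\exp(-\cot^2\pi t)$, extended by $0$ at the integers, and let $\lambda_j:=2^{-j^2}$. Define
$$H(p):=\eta_j\,\phi(p/\lambda_j)\quad\text{for }\lambda_j\leq|p|\leq\lambda_{j-1},\ j\geq1,\qquad H(p):=0\quad\text{otherwise}.$$
The numbers $\eta_j\in\,]0,\lambda_j^j]$ are chosen recursively so that $\eta_j\leq\lambda_{j-1}\fd(I)$ for every interval $I\subset[\lambda_{j-1},1]$ of length $\lambda_j$. This is possible by compactness, since $\phi$ is affine on no interval. The function $H$ is even and $C^\infty$.

Let $I\subset[-1,1]$ be an interval of length $|I|\geq8\lambda_j$. If $I$ contains an interval of length $\lambda_j$ in $\{|p|\geq\lambda_{j-1}\}$, then $|I|/\fd(I)\leq2\lambda_{j-1}/\eta_j$. Otherwise $|I|\leq4\lambda_{j-1}$, and $I$ contains an interval $[i\lambda_j,(i+1)\lambda_j]$, $i\in\mathbb Z$, lying in $\{\lambda_j\leq|p|\leq\lambda_{j-1}\}$. In that case $\fd(I)\geq\eta_j$. Therefore
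\begin{equation}\label{Lsmall}
\Lambda_1(8\lambda_j)\leq4\lambda_{j-1}/\eta_j .
\end{equation}

{\bf 2.} Fix a large $j$, and write
$$d:=\lambda_{j-1},\qquad\eta:=\eta_j,\qquad n:=2^{j-1},\qquad\sigma:=d/n=2^j\lambda_j,\qquad\ell:=32\eta/d .$$
Partition $\R$ into cells of length $\ell$, and each cell into $n$ equal subintervals. Consider continuous data with $u_0(0)=0$ whose slope on the $i$-th subinterval of each cell is one of the two numbers
$$(n+1-i)\sigma-\frac{\lambda_j}2,\qquad\Big(n+\frac12-i\Big)\sigma-\frac{\lambda_j}2 .$$
These data are concave on each cell. Their slopes lie in $[\lambda_j,d]$, where $0\leq H\leq\eta$, and $H=\eta$ at each of them. By Lemma \ref{transport}, $u_0-\eta t\leq S_tu_0\leq u_0$.

Call the $i$-th subinterval \emph{central} if $n/4<i\leq3n/4$. Let $w_0$ be the affine function that agrees with $u_0$ on a central subinterval. Then $w_0\geq u_0$ on the cell. At both endpoints of the cell,
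$$w_0-u_0\geq\frac12\Big(\frac n4\Big)^2\frac{\sigma\ell}n=\eta .$$
So the classical solution $w_0-\eta t$ lies above $S_tu_0$ at $t=0$, and at the endpoints of the cell for $0\leq t\leq1$. By comparison it does so on the whole cell. Consequently $S_1u_0=u_0-\eta$ on every central subinterval.

{\bf 3.} At least $1/\ell$ cells lie in $Q_1$. They contain at least $n/(2\ell)$ central subintervals, of total length at least $1/2$. On each of these we may choose freely between two slopes that differ by $\sigma/2$. Lemma \ref{hamming}, with $\varepsilon_j:=\sigma/32=2^{j-5}\lambda_j$, gives
$$\mathcal H_{\varepsilon_j}\big(S_1(\mathcal U_{[0,1]})\,|\,\W(Q_1)\big)\geq\frac n{16\ell}=2^{j-10}\,\frac{\lambda_{j-1}}{\eta_j}.$$
For every $a>0$ we have $a\varepsilon_j\geq8\lambda_j$ when $j$ is large. Since $\Lambda_1$ is nonincreasing, \eqref{Lsmall} concludes the proof. \qed

\end{document}
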